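\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Automorphisms of order $2^n$: a short proof]{Finite groups with an
automorphism\\ of order \boldmath $2^n$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite group, graded Lie ring, automorphism, fixed points,
derived length}
\subjclass{Primary 20D45; secondary 17B70, 20F40}

\begin{abstract}
Let $\varphi$ be an automorphism of order $2^n$ of a finite group $G$ with
$m$ fixed points, and let the involution in $\langle\varphi\rangle$ have
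nilpotent centralizer of class $c$. Khukhro, Makarenko, and Shumyatsky
showed that some characteristic subgroup of $G$, of index bounded by a
function of $m,n,c$, is soluble of derived length bounded by a function of
$n,c$. We give a short proof. Its Lie ring part is self-contained and needs
neither the Makarenko--Khukhro theorem on almost solubility nor a hierarchy
of graded centralizers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be an automorphism of a finite group $G$ with $m$ fixed
points. By a theorem of Hartley \cite{har}, which depends on the
classification of finite simple groups, the soluble radical of $G$ has
$(|\varphi|,m)$-bounded index. (A quantity is \emph{$(a,b,\dots)$-bounded}
if it does not exceed some function of $a,b,\dots$ alone.) For $\varphi$ of
prime-power order, Hartley and Turau \cite{ha-tu} bounded the Fitting height
of a subgroup of bounded index, so that the remaining questions concern
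nilpotent groups.

For these one seeks a subgroup of $(|\varphi|,m)$-bounded index whose derived
length is bounded independently of $m$. Such a subgroup exists if $|\varphi|$
is a prime (Higman \cite{hi} for $m=1$, Khukhro \cite{khu90} in general), if
$|\varphi|=4$ (Kov\'acs \cite{kov} for $m=1$, Makarenko and Khukhro
\cite{mk06} in general), and if $|G|$ and $|\varphi|$ are powers of the same
prime (Khukhro \cite{khu93}). For Lie rings, automorphisms of every finite
order are covered by the theorems of Kreknin \cite{kr} and of Makarenko and
Khukhro \cite{mk04}.

For groups with $|\varphi|=2^n$ there is a positive answer under a condition
on the involution in $\langle\varphi\rangle$. The case $m=1$ is due to
Shumyatsky (see the account in \cite[\S\,1]{kms}), and the general case to
Khukhro, Makarenko, and Shumyatsky. Our aim is a short proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{kms}}]\label{t1}
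Let $G$ be a finite group and $\varphi$ an automorphism of $G$ of order
$2^n$. If $|C_G(\varphi)|=m$ and $C_G(\varphi^{2^{n-1}})$ is nilpotent of
class $c$, then some characteristic subgroup of $(m,n,c)$-bounded index in
$G$ is soluble of $(n,c)$-bounded derived length.
\end{theorem}

The difficulty lies in a statement about graded Lie rings. In \cite{kms} one
starts with a soluble ideal supplied by the long paper \cite{mk04}. A
nilpotent ideal is then found by induction on the derived length, with four
families of graded centralizers and several systems of representatives
constructed at each step. We replace all of this, including the appeal to
\cite{mk04}, by a direct proof of the following theorem.

\begin{theorem}\label{t2}
Let $L=\bigoplus L_i$ be a $(\Z/2^n\Z)$-graded Lie ring, and let $L^+$ and
$L^-$ be the sums of its components with even and odd indices, respectively.
If $|L_0|\le m$ and $L^+$ is nilpotent of class at most $c$, then some
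additive subgroup of $(m,n)$-bounded index in $L^-$ generates a nilpotent
subring of $(n,c)$-bounded class.
\end{theorem}

The Lie ring results of \cite{kms} provide ideals, and we do not reprove
them in that form, since a subring is enough for Theorem~\ref{t1}.

The idea is as follows. For odd $i$ we discard all elements of
$[L_i,L_{-i}]$ that can be avoided by passing to subgroups of a certain
bounded index in $L_i$ and $L_{-i}$. Any element that survives can be
rewritten, whenever we wish, as a sum of commutators $[a,b]$ with $a$ and $b$
subject to linear conditions of our choice. Two short calculations then show
that each odd component acts nilpotently on the surviving elements, and that
these elements act nilpotently on $L$. The classical arguments for the case
$L_0=0$ require nothing more.

Several ingredients are borrowed. The use of kernels of homomorphisms into
$L_0$, and of different expressions for the same element of $L_0$, goes back
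to the graded centralizers and collecting process of \cite{khu90}. The
transversal in Lemma~\ref{l-U} and the expansion in Lemma~\ref{l-A} have
counterparts in \cite[Lemmas~3.5 and~3.7]{kms}. Lemmas~\ref{l-sol}
and~\ref{l-nil} are essentially known, and the passage from Lie rings to
groups follows \cite[\S\,4]{kms}. The simplification comes from the
definition of the subgroups $Z(i)$ and from Lemma~\ref{l-B}, which allows an
elementary form of Kreknin's theorem to take the place of \cite{mk04}.

Notation, two elementary lemmas on Lie rings, and the quoted results on
groups are collected in \S\,\ref{s-prelim}; all the quoted results are also
used in \cite{kms}. Theorem~\ref{t2} is the subject of \S\,\ref{s-rings},
and Theorem~\ref{t1} is deduced from it in \S\,\ref{s-groups}.

\section{Preliminaries}\label{s-prelim}

Throughout, $N=2^n\ge2$, and `graded' means $(\Z/N\Z)$-graded. Commutators
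are left-normed. For additive subgroups $X,Y$ of a Lie ring $L$, we write
$[X,Y]$ for the additive span of the $[x,y]$ with $x\in X$, $y\in Y$, and put
$[X,{}_0Y]=X$ and $[X,{}_{k+1}Y]=[[X,{}_kY],Y]$. The subring generated by $Y$
is $\langle Y\rangle$, and $L^{(d)}$ is the $d$th derived subring. If $X$ is
homogeneous, that is, the sum of its components $X_i=X\cap L_i$, then $X^+$
and $X^-$ are the sums of its even and odd components. We use the Jacobi
identity in the form
\begin{equation}\label{e-J}
[x,[a,b]]=[x,a,b]-[x,b,a].
\end{equation}
It implies that $[L,\langle Y\rangle]=[L,Y]$.

The first lemma is the extension of Kreknin's theorem \cite{kr} found by
Khukhro and Shumyatsky \cite{ks}. We include a proof.

\begin{lemma}\label{l-sol}
A graded Lie ring $L$ with $[L,{}_kL_0]=0$, where $k\ge1$, is soluble of
derived length less than $(k+1)^N$.
\end{lemma}

\begin{proof}
For a homogeneous subring $K$ and $1\le s\le N$, put
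$T_s(K)=\langle K_s,\dots,K_{N-1}\rangle$. This subring is $K_0$-invariant,
and $T_N(K)=0$. We show by induction on $s$ that $K^{(d_s)}\le T_s(K)$ for
all $K$, where $d_s=(k+1)^s-1$. This holds for $s=1$, because $T_1(K)$ is an
ideal of $K$ and $K/T_1(K)$ is an image of $K_0$, which is nilpotent of class
at most $k$.

Assume the assertion for some $s<N$, and let $d=d_s$. Then
$$
K^{(d+1)}\le[K,T_s(K)]=\sum_{t=s}^{N-1}[K,K_t].
$$
The component of index $s$ in $[K,K_t]$ is $[K_{N+s-t},K_t]$, and for $t>s$
both $t$ and $N+s-t$ lie strictly between $s$ and $N$. Hence
$$
(K^{(d+1)})_s\le T_{s+1}(K)+[K_s,K_0].
$$
Apply this in turn to $K$, $K^{(d+1)}$, $K^{(2d+2)}$, and so on. For
$M=K^{(k(d+1))}$ we get $M_s\le T_{s+1}(K)+[K_s,{}_kK_0]=T_{s+1}(K)$.
Therefore $K^{(d_{s+1})}=M^{(d)}\le T_s(M)\le T_{s+1}(K)$.
\end{proof}

The next lemma is Shumyatsky's argument, as presented in \cite[\S\,4]{kms},
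with Hall's nilpotency criterion replaced by an iteration in the manner of
Kreknin and Kostrikin \cite{kr-ko}.

\begin{lemma}\label{l-nil}
Let $L=\langle L^-\rangle$ be a graded Lie ring such that $L^{(d)}=0$, the
subring $L^+$ is nilpotent of class at most $c$, and $[L_0,{}_kL_j]=0$ for
every odd $j$. Then $L$ is nilpotent of $(n,c,d,k)$-bounded class.
\end{lemma}

\begin{proof}
An odd $j$ generates $\Z/N\Z$, so for each $l$ there is $s<N$ with
$[L_l,{}_sL_j]\le L_0$. Thus $[L,{}_{k+N}L_j]=0$. Put $g=N(k+N)+c$.

Let $M$ and $R$ be homogeneous ideals. By \eqref{e-J}, the elements of $R$
induce commuting operators on the graded $L$-module $V=M/[M,[R,R]]$. The
submodule $W=[V,{}_gR]$ is spanned by the elements $w=[v,x_1,\dots,x_g]$ with
homogeneous $v\in V$ and $x_t\in R$. If $k+N$ of the $x_t$ lie in the same
odd component, then $w=0$. Otherwise at least $c$ of them lie in $L^+$.
Moving these to the end, we see that $w\in[V^+,{}_cL^+]=0$ whenever $w$ has
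even index. Hence $W\le V^-$, and so $[W,L^-]\le W\cap V^+=0$. Since $L^-$
generates $L$, it follows that $[W,L]=0$. In particular,
$$
[M,{}_{g+1}R]\le[M,[R,R]].
$$
Using this $t$ times gives $[L,{}_{(g+1)t}L^{(s)}]\le[L,{}_tL^{(s+1)}]$ for
all $s,t$. Consequently, $[L,{}_{(g+1)^d}L]\le[L,L^{(d)}]=0$.
\end{proof}

We turn to groups. An automorphism keeps its name when acting on an
invariant section. The following facts are standard.

\begin{lemma}\label{l-fp}
Let $M$ be a normal subgroup of a finite group $G$, invariant under an
automorphism $\alpha$.

{\rm(a)} We have $|C_{G/M}(\alpha)|\le|C_G(\alpha)|$.

{\rm(b)} If $(|G|,|\alpha|)=1$, then $C_{G/M}(\alpha)=C_G(\alpha)M/M$;
moreover, $G=[G,\alpha]C_G(\alpha)$ and $[[G,\alpha],\alpha]=[G,\alpha]$.
\end{lemma}

The next three results serve only for the reduction to nilpotent groups of
odd order. Here $F_t(G)$ is the $t$th term of the Fitting series, with
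$F_0(G)=1$.

\begin{theorem}\label{t-known}
Let $\varphi$ be an automorphism of a finite group $G$ with
$\varphi^{2^n}=1$ and $|C_G(\varphi)|\le m$.

{\rm(a) (Hartley \cite{har})} The soluble radical of $G$ has $(m,n)$-bounded
index.

{\rm(b) (Hartley--Turau \cite{ha-tu})} If $G$ is soluble, then $F_n(G)$ has
$(m,n)$-bounded index.

{\rm(c) (Khukhro \cite{khu93})} If $G$ is a $2$-group, then it has a subgroup
of $(m,n)$-bounded index and $n$-bounded derived length.
\end{theorem}

Finally, we need two cases of the theorem on large characteristic subgroups.

\begin{theorem}[{Khukhro--Makarenko \cite[Theorem~1]{km07}}]\label{t-char}
Let $H$ be a subgroup of finite index $l$ in a group $G$. If $H$ is nilpotent
of class at most $k$, or soluble of derived length at most $k$, then the same
is true of some characteristic subgroup of $(k,l)$-bounded index in $G$.
\end{theorem}

\section{Lie rings}\label{s-rings}

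In this section $L$ satisfies the hypotheses of Theorem~\ref{t2}, the indices
$i$ and $j$ are odd, and $r=m^{2^N}$.

\begin{definition*}
Let
$$
Z(i)=\bigcap_{A,B}\,[A,B]\le L_0,
$$
where $A$ and $B$ run over all additive subgroups of index at most $r$ in
$L_i$ and $L_{-i}$, respectively. Note that $Z(-i)=Z(i)$.
\end{definition*}

The kernel of an additive homomorphism into $L_0$ has index at most $m$. The
definition therefore has the following consequence.

\begin{itemize}
\item[$(*)$] \emph{Given at most $2^N$ homomorphisms $L_i\to L_0$ and at most
$2^N$ homomorphisms $L_{-i}\to L_0$, every element of $Z(i)$ is a sum of
commutators $[a,b]$ in which $a\in L_i$ is annihilated by all the former and
$b\in L_{-i}$ by all the latter.}
\end{itemize}

\begin{lemma}\label{l-U}
There is a subgroup $U_i$ of $(m,n)$-bounded index in $L_i$ such that
$[U_i,L_{-i}]\le Z(i)$.
\end{lemma}

\begin{proof}
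For each $z\in L_0\setminus Z(i)$ choose subgroups $A_z\le L_i$ and
$B_z\le L_{-i}$ of index at most $r$ with $z\notin[A_z,B_z]$. The subgroups
$A=L_i\cap\bigcap A_z$ and $B=L_{-i}\cap\bigcap B_z$ have index at most
$r^m$, and $[A,B]\le Z(i)$. Fix a transversal of $B$ in $L_{-i}$, and let
$U_i$ be its centralizer in $A$. Each element $t$ of the transversal defines
a homomorphism $a\mapsto[a,t]$ from $A$ to $L_0$, so $|A:U_i|\le m^{r^m}$.
Finally, $[U_i,L_{-i}]=[U_i,B]\le Z(i)$.
\end{proof}

\begin{lemma}\label{l-A}
We have $[Z(i),{}_NL_j]=0$.
\end{lemma}

\begin{proof}
Let $z\in Z(i)$ and $x_1,\dots,x_N\in L_j$. For a subset
$S=\{t_1<\dots<t_p\}$ of $\{1,\dots,N\}$, write
$[a,x_S]=[a,x_{t_1},\dots,x_{t_p}]$, and let $\bar S$ be the complement of
$S$. Choose $s$ with $0<s<N$ and $i+sj\equiv0\pmod N$; then also
$-i+(N-s)j\equiv0\pmod N$. By $(*)$, the element $z$ is a sum of commutators
$[a,b]$ such that $[a,x_S]=0$ whenever $|S|=s$, and $[b,x_S]=0$ whenever
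$|S|=N-s$. The Leibniz rule gives
$$
[[a,b],x_1,\dots,x_N]=\sum_S\big[[a,x_S],[b,x_{\bar S}]\big].
$$
Every summand vanishes, since either $|S|\ge s$ or $|\bar S|\ge N-s$.
\end{proof}

Let $Y(i)$ be the ideal of the subring $L_0$ generated by $Z(i)$. Since
$[L_i,L_{-i}]$ is an ideal of $L_0$, we have $Y(i)\le[L_i,L_{-i}]$.

\begin{lemma}\label{l-B}
We have $[L,{}_{N+c+1}Y(i)]=0$.
\end{lemma}

\begin{proof}
Write $Y=Y(i)$. We begin with the action of $Y$ on $L_i$. Define
$L_0$-invariant subgroups $P_0=L_i,P_1,\dots,P_{N-1}$ of $L_i$ by
$$
P_t=[L_{(t+1)i},{}_tL_{-i}]\quad\text{for }0\le t\le N-2,\qquad P_{N-1}=0.
$$
We claim that $[P_t,Z(i)]\le P_{t+1}$ for $t\le N-2$. Take $z\in Z(i)$ and a
spanning element $p=[x,b_1,\dots,b_t]$ of $P_t$, where $x\in L_{(t+1)i}$ and
$b_1,\dots,b_t\in L_{-i}$. By $(*)$ we can write $z$ as a sum of commutators
$[a,b]$, with $a\in L_i$ and $b\in L_{-i}$, such that
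$$
[p,b]=0,\qquad [a,b_1]=\dots=[a,b_t]=0.
$$
If $t=N-2$, then $x\in L_{-i}$, and we require in addition that $[x,a]=0$.
By \eqref{e-J},
$$
[p,[a,b]]=[p,a,b]=[[x,a],b_1,\dots,b_t,b]\in P_{t+1},
$$
which proves the claim. Again by \eqref{e-J}, the elements $y\in L_0$ with
$[P_t,y]\le P_{t+1}$ form an ideal of $L_0$. Hence $[P_t,Y]\le P_{t+1}$ for
all $t\le N-2$. Since $Y(-i)=Y(i)$, the same argument applies to $L_{-i}$,
and we obtain
\begin{equation}\label{e-pm}
[L_{\pm i},{}_{N-1}Y]=0.
\end{equation}

We now pass to the whole of $L$. By hypothesis, $[L^+,{}_cY]=0$. Put $k=N+c$.
Repeated use of the identity $[w,y,a]=[w,a,y]-[w,[a,y]]$ yields
$$
[L^-,{}_kY,L_{\pm i}]\le
\sum_{s=0}^{k}\big[L^-,[L_{\pm i},{}_sY],{}_{k-s}Y\big].
$$
The summands with $s\ge N$ vanish by \eqref{e-pm}. The others lie in
$[L^+,{}_cY]=0$, because $[L^-,L_{\pm i}]\le L^+$. Thus $[L^-,{}_kY]$
centralizes $L_i$ and $L_{-i}$, and therefore also $Y\le[L_i,L_{-i}]$. So
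$[L^-,{}_{k+1}Y]=0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $U$ be the sum, over all odd $i$, of the subgroups $U_i$ from
Lemma~\ref{l-U}. It has $(m,n)$-bounded index in $L^-$. The subring
$K=\langle U\rangle$ is homogeneous, and $K=\langle K^-\rangle$. The
component $K_0$ is spanned by left-normed commutators of weight at least $2$
in elements of the $U_i$. Splitting off the last entry, we get
$$
K_0\le\sum_{i\text{ odd}}[L_{-i},U_i]\le\sum_{i\text{ odd}}Z(i).
$$
Let $k=N(N+c+1)$. In any expression $[L,Y(i_1),\dots,Y(i_k)]$ some $Y(i)$
occurs at least $N+c+1$ times. All the subgroups $[L,{}_tY(i)]$ are
$L_0$-invariant, so the expression lies in $[L,{}_{N+c+1}Y(i)]$, which is
zero by Lemma~\ref{l-B}. Hence $[K,{}_kK_0]=0$, and $K$ is soluble of
$(n,c)$-bounded derived length by Lemma~\ref{l-sol}. Moreover,
$[K_0,{}_NK_j]=0$ for all odd $j$ by Lemma~\ref{l-A}. Now Lemma~\ref{l-nil}
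shows that $K$ is nilpotent of $(n,c)$-bounded class.
\end{proof}

\section{Groups}\label{s-groups}

Write $\psi=\varphi^{N/2}$. For a nilpotent group $G$ of odd order we proceed
as in \cite{kms}: the class of $[G,\psi]$ is first bounded in terms of
$m,n,c$, and then lowered step by step by means of Theorem~\ref{t2}. The
first bound comes from the following lemma (compare
\cite[Proposition~4.3]{kms}).

\begin{lemma}\label{l-weak}
If $L$ in Theorem~\ref{t2} is nilpotent and generated by $L^-$, then its
class is $(m,n,c)$-bounded.
\end{lemma}

\begin{proof}
Let $e=2^N$. Two consecutive terms of the descending chain
$L_0\cap L^{(te)}$, $t=0,\dots,m$, coincide. So for some $t<m$ the graded
ring $L^{(te)}/L^{(te+e)}$ has trivial zero component. By Lemma~\ref{l-sol}
with $k=1$ we get $L^{(te+e-1)}=L^{(te+e)}$. As $L$ is soluble, this forces
$L^{(me)}=0$.

For odd $j$, the subgroups $[L_0,{}_{tN}L_j]$, $t=0,1,\dots$, also form a
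descending chain in $L_0$. Since $L$ is nilpotent, the chain decreases
strictly until it reaches $0$. Hence $[L_0,{}_{mN}L_j]=0$, and
Lemma~\ref{l-nil} applies.
\end{proof}

\begin{proposition}\label{p-odd}
Let $G$ be a finite nilpotent group of odd order with an automorphism
$\varphi$ such that $\varphi^N=1$, $|C_G(\varphi)|\le m$, and $C_G(\psi)$ has
class at most $c$. Then $G$ has a subgroup of $(m,n,c)$-bounded index and
$(n,c)$-bounded derived length.
\end{proposition}

\begin{proof}
Let $k$ be the class of $D=[G,\psi]$. The associated Lie ring
$L(D)=\bigoplus_t\gamma_t(D)/\gamma_{t+1}(D)$, with multiplication induced by
group commutation, also has class $k$. We embed it in
$L=L(D)\otimes_{\Z}\Z[\omega]$, where $\omega$ is a primitive $N$th root of
unity. Since $|L|$ is odd, the subgroups
$L_i=\{x\in L\mid x^\varphi=\omega^ix\}$ form a grading of $L$. The
automorphism $\psi$ acts as $1$ on $L^+$ and as $-1$ on $L^-$.

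By Lemma~\ref{l-fp}(b), the fixed points of $\varphi$ and of $\psi$ in the
factors $\gamma_t(D)/\gamma_{t+1}(D)$ are images of their fixed points in
$D$. Hence $|L_0|\le m^{N/2}$, and $L^+$ is nilpotent of class at most $c$.
Since $D=[D,\psi]$, the group $V=D/\gamma_2(D)$ is inverted by $\psi$. So
$V\le L^-$ and $L=\langle L^-\rangle$. By Lemma~\ref{l-weak}, the class $k$
is $(m,n,c)$-bounded.

Theorem~\ref{t2} gives a subgroup $U$ of $(m,n)$-bounded index in $L^-$ such
that $\langle U\rangle$ is nilpotent of class at most $h=h(n,c)$. Assume that
$k>h$, and let $E$ be the preimage of $V\cap U$ in $D$. Then
$|D:E|\le|L^-:U|$. As $\gamma_{k+1}(D)=1$, a group commutator of weight $k$
in elements of $E$ equals the Lie commutator of their images in $V\cap U$,
which is zero. Thus $E$ has class less than $k$. By Theorem~\ref{t-char} we
may replace $E$ by a characteristic subgroup of $D$ of class less than $k$
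and of $(m,n,c)$-bounded index. Then $G_1=EC_G(\psi)$ is a
$\varphi$-invariant subgroup of $G=DC_G(\psi)$ of index at most $|D:E|$, and
$[G_1,\psi]\le E$ has class less than $k$.

The group $G_1$ inherits the hypotheses, so the step can be repeated. After
at most $k$ steps we reach a $\varphi$-invariant subgroup $H$ of
$(m,n,c)$-bounded index such that $[H,\psi]$ has class at most $h$. The
quotient $H/[H,\psi]$ is an image of $C_H(\psi)$, so the derived length of
$H$ is at most $h+c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $S$ be the soluble radical of $G$, and put $O=O_{2'}(S)$,
$P=O_{2',2}(S)$, and $T=P/O$. Consider the characteristic series
\begin{equation}\label{e-series}
1\le F_1(O)\le\dots\le F_n(O)\le O\le P\le G.
\end{equation}
On the elementary abelian $2$-group $T/\Phi(T)$ we have $(\varphi-1)^N=0$,
and the kernel of $\varphi-1$ has order at most $m$ by Lemma~\ref{l-fp}(a).
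Hence $|T/\Phi(T)|\le m^N$. The group $S/P$ acts faithfully on $T/\Phi(T)$
\cite[Theorem~6.3.4]{gor}, so $|G/P|$ is $(m,n)$-bounded by
Theorem~\ref{t-known}(a). So is $|O/F_n(O)|$, by Theorem~\ref{t-known}(b).

Each of the other factors of \eqref{e-series} has a subgroup of
$(m,n,c)$-bounded index and $(n,c)$-bounded derived length. For $T$ this
follows from Lemma~\ref{l-fp}(a) and Theorem~\ref{t-known}(c). For
$Q_t=F_t(O)/F_{t-1}(O)$ it follows from Lemma~\ref{l-fp}(b) and
Proposition~\ref{p-odd}. By Theorem~\ref{t-char} these subgroups can be taken
characteristic in the respective factors.

Thus \eqref{e-series} refines to a characteristic series of length at most
$2n+4$ in which every factor either has $(m,n,c)$-bounded order or is soluble
of $(n,c)$-bounded derived length. Let $H$ be the intersection of the
centralizers in $G$ of the factors of the first kind. Then $H$ is
characteristic and has $(m,n,c)$-bounded index. When the series is
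intersected with $H$, the factors of the first kind become abelian, and those
of the second kind are replaced by subgroups. Therefore $H$ is soluble of
$(n,c)$-bounded derived length.
\end{proof}

\begin{remark}
The hypothesis on $C_G(\psi)$ entered only through the groups
$C_{Q_t}(\psi)$, which are nilpotent sections of $C_G(\psi)$. The proof
therefore also covers the stronger version in \cite[Remark~4.4]{kms}, where
$c$ is only assumed to bound the classes of the Sylow subgroups of
$C_G(\psi)$.
\end{remark}

\end{document}
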